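\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
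\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{subsection}

\title{Frobenius Split Symplectic Varieties Are Ordinary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth proper symplectic variety in characteristic $p$ is ordinary in the sense of Bloch--Kato if and only if it is Frobenius split. This answers Mehta's question for symplectic varieties in every dimension and every characteristic. Neither a lift nor torsion-freeness of cohomology is assumed, and logarithmic poles are allowed. In families with one symplectic form, we express all higher Hasse invariants through the Hasse invariant of that form. As applications, we lift every simply connected projective Frobenius split symplectic variety to the Witt vectors and, under a condition in degree two, prove semisimplicity of Frobenius in all degrees. The proof combines an integral Lefschetz isomorphism, defined by the divided-power exponential of the symplectic form, with a dimension count for the Cartier operator.
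\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $X/k$ be smooth and proper. One calls $X$ \emph{Frobenius split} if $\cO_X\to F_*\cO_X$ has an $\cO_X$-linear retraction. Following Bloch--Kato \cite[\S7]{BK86} and Illusie--Raynaud \cite{IR83}, one calls $X$ \emph{ordinary} if
\[
 H^j(X,B^a)=0\quad\text{for all $a$ and $j$},\qquad B^a=d\Omega_X^{a-1}.
\]
Both notions extend ordinarity of abelian varieties. Mehta asked how they are related; see \cite{JR03}.

\begin{question}[Mehta]
Is a smooth projective Frobenius split variety ordinary?
\end{question}

Joshi and Rajan \cite{JR03} showed that the answer is positive for surfaces and negative in general. We prove that it is positive for all symplectic varieties, the counterparts in characteristic $p$ of holomorphic symplectic manifolds.

\subsection{Known cases and two difficulties}

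A splitting makes Frobenius bijective on each $H^j(X,\cO_X)$. Hence $B^1$ has no cohomology, and by duality neither has $B^{\dim X}$. This settles the question for surfaces, K3 surfaces included. Mehta and Srinivas \cite{MS87} treated varieties with trivial tangent bundle. For symplectic varieties of higher dimension there are two difficulties.

First, a splitting says nothing directly about $B^a$ for $1<a<\dim X$. These sheaves matter for deformation theory. In the Serre--Tate theories of Achinger--Zdanowicz \cite{AZ21} and Brantner--Taelman \cite{BT24}, a second ordinarity condition appears as a separate hypothesis. In \cite{BT24} it is the vanishing of the cohomology of $B^2$.

Second, the tools of characteristic zero are missing. The cohomology of a hyper-K\"ahler manifold is governed by its degree-two part through the Lie algebra of Looijenga--Lunts and Verbitsky \cite{LL97,Ver96}. That theory rests on hyper-K\"ahler metrics. To use it in characteristic $p$ one needs a lift, whose existence is itself a problem; see \cite{FL21} for background. Even with a lift, it concerns rational cohomology, whereas ordinarity also depends on $p$-torsion.

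\subsection{Symplectic varieties and ordinarity}

We allow logarithmic poles.

\begin{definition}\label{def:symp}
A \emph{symplectic pair} $(X,D,\sigma)$ over $k$ consists of a smooth proper geometrically connected variety $X$ of dimension $2n>0$, a simple normal crossings divisor $D$, and a closed form $\sigma\in H^0(X,\Omega^2_X(\log D))$ which is nondegenerate at every point. If $D$ is empty, we call $X$ a \emph{symplectic variety}.
\end{definition}

A pair is \emph{Frobenius split} if some splitting of $X$ preserves the ideal of $D$. It is \emph{ordinary} if the sheaves $d\,\Omega^{a-1}_X(\log D)$ have no cohomology. We write $C$ for the Cartier operator.

\begin{mainthm}\label{thm:A}
For a symplectic pair $(X,D,\sigma)$ over a perfect field of any characteristic $p>0$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $(X,D)$ is Frobenius split.
\item The $2$-form $C\sigma$ is everywhere nondegenerate.
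\item $(X,D)$ is ordinary.
\end{enumerate}
\end{mainthm}

If $\sigma$ spans the space of $2$-forms, condition (b) just says $C\sigma\neq0$. A single scalar then decides ordinarity in all cohomological degrees. Petrov \cite{Pet25} proved that the Hodge--de Rham spectral sequence of a smooth proper Frobenius split variety degenerates, so its global forms are closed. Thus \emph{every smooth proper Frobenius split variety carrying a nondegenerate $2$-form is ordinary}.

\begin{cor}\label{cor:first}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Every finite \'etale cover of an ordinary symplectic variety is ordinary.
\item Ordinarity is a birational invariant of symplectic varieties.
\item A symplectic pair whose boundary has a zero-dimensional stratum is ordinary.
\end{enumerate}
\end{cor}

Part (3) may be compared with Harder's work on the mixed Hodge structures of complex log symplectic pairs \cite{Har20}.

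\subsection{Hasse invariants in a family}

Theorem~\ref{thm:A} has a refinement with multiplicities. Let $S$ be a noetherian $\mathbb F_p$-scheme, and let $f\colon\fX\to S$ be smooth and proper with geometrically connected fibers of dimension $2n$. Assume that
\begin{enumerate}
\item[(H1)] the sheaves $R^jf_*\Omega^a_{\fX/S}$ are locally free of constant rank, and the Hodge--de Rham spectral sequence degenerates at $E_1$;
\item[(H2)] $f_*\Omega^2_{\fX/S}$ is a line bundle, locally generated by a nondegenerate form $\sigma$.
\end{enumerate}
Total de Rham cohomology $\cH$ carries the Hodge filtration $\Fil^\bullet$ and the conjugate filtration $U_\bullet$. Locally on $S$, define functions $\Ha_i$ and $A$, up to units, by
\[
 \Ha_i=\det\bigl(U_i\longrightarrow\cH/\Fil^{i+1}\bigr),
 \qquad C\sigma=A\cdot F_S^*\sigma .
\]
Put $h^a=\sum_j\operatorname{rk}R^jf_*\Omega^a_{\fX/S}$.

\begin{mainthm}\label{thm:B}
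Under \textup{(H1)} and \textup{(H2)}, for $0\le i<2n$ there is an equality of ideals
\[
 (\Ha_i)^2=(A)^{N_i},\qquad N_i=\sum_{a\le i}(n-a)h^a .
\]
\end{mainthm}

\subsection{Applications}

\subsubsection*{Lifting to characteristic zero}
Theorem~\ref{thm:A} supplies the ordinarity hypothesis in the lifting theorem of Brantner--Taelman. Let $W=W(k)$ and $K=W[1/p]$, and put
\[
 r(X)=\dim_{\QQ_p}H^2_{\et}(X_{\bar k},\QQ_p).
\]

\begin{mainthm}\label{thm:C}
Let $X$ be a projective Frobenius split symplectic variety over $k$, with $p$ arbitrary. Assume that $X_{\bar k}$ is simply connected, or only that $H^1(X,\cO_X)=0$.
\begin{enumerate}[\upshape(1)]
\item $X$ has a canonical lift to a smooth projective scheme $\fX/W$.
\item One has $r(X)\le h^0(X,\Omega_X^2)$. If equality holds, then $\sigma$ lifts to a symplectic form on $\fX/W$.
\item Equality holds if $H^2_{\cris}(X/W)$ and $H^3_{\cris}(X/W)$ are torsion-free. It also holds if $H^3(X,\cO_X)=0$ and $h^2(X,\cO_X)\ge h^0(X,\Omega_X^2)$.
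\item If $r(X)=h^0(X,\Omega^2_X)=1$, then $\fX_K$ is a hyper-K\"ahler variety.
\end{enumerate}
\end{mainthm}

We do not know whether equality in (2) is automatic.

\subsubsection*{Semisimplicity of Frobenius}
Frobenius is expected to act semisimply on the cohomology of any smooth projective variety over a finite field. The lift in Theorem~\ref{thm:C} lets us apply the Mumford--Tate conjecture for hyper-K\"ahler varieties, proved by Tang--Zou \cite{TZ26} and Ito--Zou \cite{IZ26}.

\begin{mainthm}\label{thm:D}
Let $k$ be finite, and let $X$ be as in Theorem~\ref{thm:C}\textup{(4)}. Then Frobenius acts semisimply on $H^m_{\et}(X_{\bar k},\QQ_\ell)$ for every $m$ and every $\ell\ne p$.
\end{mainthm}

\subsection{Strategy of proof}

There are three steps.

\subsubsection*{An integral Lefschetz isomorphism}
In characteristic zero, multiplication by $\sigma^{n-a}$ identifies $\Omega^a$ with $\Omega^{2n-a}$; see \cite{Fuj87}. This fails for $p\le n$. We multiply instead by $\exp(\sigma)=\sum_r\sigma^{[r]}$ and treat all degrees $a\le i$ together. The resulting map is an isomorphism in every characteristic. It preserves closed forms, and $C$ intertwines it with the map defined by $C\sigma$.

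\subsubsection*{Rigidity of closed forms}
Closed forms map to all forms in two ways, by inclusion and by $C$. Ordinarity says that both maps are isomorphisms on cohomology. We work inward from the two ends of the de Rham complex. At each stage, $C$ is known to be an isomorphism in low degrees and the inclusion is known to be one in high degrees. The Lefschetz map and a dimension count give the other two isomorphisms.

\subsubsection*{A determinant of extremal weight}
In a family we consider a minor of $\exp(t\sigma)$. The conjugate filtration bounds its order in $t$ from below, and the Hodge filtration bounds its degree from above. The bounds coincide. Computing the only coefficient in both ways proves Theorem~\ref{thm:B}.

\subsection*{Outline}
Section~\ref{sec:cartier} recalls the Cartier operator. Section~\ref{sec:lef} constructs the Lefschetz maps. Section~\ref{sec:ord} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:first}, and Section~\ref{sec:fam} proves Theorem~\ref{thm:B}. The applications are in Section~\ref{sec:app}.

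\subsection*{Notation}
For a pair $(X,D)$ we write $\Omega^a=\Omega_X^a(\log D)$, and $B^a\subseteq Z^a\subseteq\Omega^a$ for the sheaves of exact and of closed forms. They vanish unless $0\le a\le\dim X$. A sheaf is \emph{acyclic} if all of its cohomology groups vanish, including $H^0$. Absolute Frobenius is denoted by $F$. A hyper-K\"ahler variety is a smooth projective geometrically simply connected variety in characteristic zero whose $2$-forms are spanned by a nondegenerate one.

\section{Cartier operators and Frobenius splittings}\label{sec:cartier}

We collect the standard facts used below.

\subsection{The Cartier operator}

Let $X/k$ be smooth with a simple normal crossings divisor $D$. The Cartier isomorphism \cite[Theorem~7.2]{Kat70} gives the first of the two exact sequences
\begin{align}
 0\longrightarrow B^a\longrightarrow Z^a&\xrightarrow{\ C\ }\Omega^a\longrightarrow0,\label{eq:C}\\
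 0\longrightarrow Z^a\xrightarrow{\ \iota\ }\Omega^a&\xrightarrow{\ d\ }B^{a+1}\longrightarrow0.\label{eq:iota}
\end{align}
The operator $C$ is additive, respects wedge products, and commutes with pullback. It satisfies $C(g^p\alpha)=g\,C\alpha$. In particular it is semilinear for an automorphism of $k$, so a bijection induced by $C$ preserves $k$-dimension.

For a smooth morphism $\fX\to S$ of $\mathbb F_p$-schemes, the same holds with target $\Omega^a_{\fX'/S}$, where $\fX'=\fX\times_{S,F_S}S$. This relative operator is $\cO_S$-linear.

\subsection{Splittings and the volume form}

\begin{lemma}\label{lem:split}
Let $X$ be smooth, proper and geometrically connected, and let $\nu$ be a nowhere vanishing section of $\omega_X(D)$. Then $C\nu=\lambda\nu$ with $\lambda\in k$, and $(X,D)$ is Frobenius split if and only if $\lambda\ne0$.
\end{lemma}

\begin{proof}
The first assertion holds because $H^0(X,\cO_X)=k$. Define $\varphi_0\colon F_*\cO_X\to\cO_X$ by $\varphi_0(g)=C(g\nu)/\nu$. This map is nonzero. It preserves $\cO_X(-D)$, since $C$ preserves forms without poles. By duality for $F$,
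\[
 \Hom\bigl(F_*\cO_X(-D),\cO_X(-D)\bigr)\cong H^0\bigl(X,\omega_X(D)^{1-p}\bigr),
\]
which is one-dimensional. Every map $F_*\cO_X\to\cO_X$ preserving $\cO_X(-D)$ is therefore a constant multiple of $\varphi_0$. One of these multiples is a splitting exactly when $\varphi_0(1)=\lambda$ is nonzero.
\end{proof}

\section{Lefschetz operators of a symplectic form}\label{sec:lef}

\subsection{Divided powers}

Let $M$ be a finite locally free module over a commutative ring. A $2$-vector $\sigma\in\bigwedge^2M$ has classical divided powers $\sigma^{[r]}\in\bigwedge^{2r}M$. In a basis, their coefficients are the principal $2r\times2r$ Pfaffians of the matrix of $\sigma$. For \emph{any} expression $\sigma=\sum_s\alpha_s\wedge\beta_s$ with $\alpha_s,\beta_s\in M$, one has
\begin{equation}\label{eq:dp}
 \sigma^{[r]}=\sum_{s_1<\dots<s_r}\alpha_{s_1}\wedge\beta_{s_1}\wedge\dots\wedge\alpha_{s_r}\wedge\beta_{s_r}.
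\end{equation}
Indeed, this is a polynomial identity with integer coefficients in the coordinates of the $\alpha_s$ and $\beta_s$, and over $\QQ$ both sides equal $\sigma^r/r!$. If $M$ has rank $2n$, then $\sigma$ is nondegenerate if and only if $\sigma^{[n]}$ generates $\bigwedge^{2n}M$.

\begin{lemma}\label{lem:dp}
Let $\sigma$ be a closed $2$-form, either on a pair $(X,D)$ or on a smooth family $\fX/S$. Then each $\sigma^{[r]}$ is closed, and
\[
 C(\sigma^{[r]})=(C\sigma)^{[r]}.
\]
\end{lemma}

\begin{proof}
The assertion is local. We claim that locally $\sigma=\sum_s\alpha_s\wedge\beta_s$ with all $\alpha_s$ and $\beta_s$ closed $1$-forms.

Write $C\sigma=\sum_s\alpha'_s\wedge\beta'_s$, and choose closed preimages $\alpha_s,\beta_s$ of $\alpha'_s,\beta'_s$ under $C$. Then $\sigma-\sum_s\alpha_s\wedge\beta_s$ is killed by $C$, so it is exact. Now $\Omega^1$ has a local basis of closed forms $\varepsilon_j$, each of the shape $dx_j$ or $\dlog x_j$. An exact $2$-form is thus of the form
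\[
 d\Bigl(\sum_jg_j\varepsilon_j\Bigr)=\sum_jdg_j\wedge\varepsilon_j .
\]
This proves the claim.

With such an expression, every term of \eqref{eq:dp} is closed. Since $C$ is multiplicative, applying it to \eqref{eq:dp} gives the same formula for the expression $C\sigma=\sum_sC\alpha_s\wedge C\beta_s$.
\end{proof}

\subsection{The integral Lefschetz isomorphism}

Let $M$ have rank $2n$, and write $\Lambda^a=\bigwedge^aM$. For $0\le i\le2n$, define
\[
 \Phi_\sigma\colon\bigoplus_{a\le i}\Lambda^a\longrightarrow\bigoplus_{b\ge2n-i}\Lambda^b
\]
by multiplying by $\exp(\sigma)=\sum_r\sigma^{[r]}$ and discarding the components of degree less than $2n-i$.

\begin{lemma}\label{lem:lef}
If $\sigma$ is nondegenerate, then $\Phi_\sigma$ is an isomorphism.
\end{lemma}

The proof uses the factorization of the Weyl element of $\mathrm{SL}_2(\ZZ)$ into three unipotent matrices, familiar from the Fourier transform on abelian varieties \cite{Muk81}.

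\begin{proof}
Source and target have the same rank, so we may work over a field. Choose a basis with $\sigma=\sum_{j=1}^ne_j\wedge f_j$. The exterior algebra is the tensor product of the $n$ spaces with bases $1,e_j,f_j,e_j\wedge f_j$.

On the $j$-th factor, let $L_j$ send $1$ to $e_j\wedge f_j$, let $L'_j$ send $e_j\wedge f_j$ to $1$, and let both kill the remaining basis vectors. These operators are even, and those with different indices commute. Put
\[
 u=\prod_j(1+L_j),\qquad v=\prod_j(1-L'_j),\qquad w=vuv.
\]
By \eqref{eq:dp}, $u$ is multiplication by $\exp(\sigma)$. On the $j$-th factor, $w$ acts by
\[
 1\mapsto e_j\wedge f_j,\qquad e_j\wedge f_j\mapsto-1,\qquad e_j\mapsto e_j,\qquad f_j\mapsto f_j.
\]
Hence $w(\Lambda^a)=\Lambda^{2n-a}$. The automorphism $v$ preserves each $\Lambda^{\le m}$. Therefore
\[
 u(\Lambda^{\le i})=v^{-1}wv^{-1}(\Lambda^{\le i})=v^{-1}(\Lambda^{\ge2n-i}).
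\]
This subspace is a complement of $v^{-1}(\Lambda^{<2n-i})=\Lambda^{<2n-i}$, as required.
\end{proof}

\section{Ordinarity of symplectic pairs}\label{sec:ord}

\subsection{Rigidity of closed forms}

The following proposition is the main step.

\begin{prop}\label{prop:rigid}
Let $X/k$ be smooth and proper of pure dimension $2n$, with a simple normal crossings divisor $D$. Suppose that $\sigma\in H^0(X,Z^2)$ and $\tau=C\sigma$ are both everywhere nondegenerate. Then every $B^a$ is acyclic.
\end{prop}

\begin{proof}
We prove the following statement by induction on $i$:
\begin{equation}\tag{$P_i$}
 B^a\text{ is acyclic for }a\le i\text{ and for }a\ge2n+1-i.
\end{equation}
Statement $(P_0)$ holds because the sheaves concerned are zero, and $(P_n)$ is the proposition.

Assume $(P_i)$ with $i<n$, and put
\[
 \Omega_-=\bigoplus_{a\le i}\Omega^a,\qquad\Omega_+=\bigoplus_{b\ge2n-i}\Omega^b.
\]
Define $Z_-$ and $Z_+$ in the same way. By Lemma~\ref{lem:dp}, $\Phi_\sigma$ restricts to a $k$-linear map $\Psi\colon Z_-\to Z_+$ satisfying $C\circ\Psi=\Phi_\tau\circ C$. For every $j$ we obtain a commutative diagram
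\[
\begin{tikzcd}
 H^j(\Omega_-)\ar[d,"\Phi_\tau"'] & H^j(Z_-)\ar[l,"C_-"']\ar[r,"\iota_-"]\ar[d,"\Psi"] & H^j(\Omega_-)\ar[d,"\Phi_\sigma"]\\
 H^j(\Omega_+) & H^j(Z_+)\ar[l,"C_+"']\ar[r,"\iota_+"] & H^j(\Omega_+).
\end{tikzcd}
\]
Four of its arrows are already known to be bijective. The two outer vertical arrows are bijective by Lemma~\ref{lem:lef}. The arrow $C_-$ is bijective by \eqref{eq:C}, because $\bigoplus_{a\le i}B^a$ is acyclic. The arrow $\iota_+$ is bijective by \eqref{eq:iota}, because $\bigoplus_{b\ge2n-i}B^{b+1}$ is acyclic.

Since $C_+\Psi=\Phi_\tau C_-$ is bijective, $\Psi$ is injective. Moreover,
\[
 \dim H^j(Z_-)=\dim H^j(\Omega_-)=\dim H^j(\Omega_+)=\dim H^j(Z_+),
\]
and these dimensions are finite because $X$ is proper. Hence $\Psi$ is bijective.

The left square now shows that $C_+$ is bijective for every $j$. By \eqref{eq:C}, $B^{2n-i}$ is acyclic. The right square shows that $\iota_-$ is bijective for every $j$. By \eqref{eq:iota}, $B^{i+1}$ is acyclic. This proves $(P_{i+1})$.
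\end{proof}

\subsection{The ordinarity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The form $\nu=\sigma^{[n]}$ generates $\omega_X(D)$. Write $C\nu=\lambda\nu$. By Lemma~\ref{lem:dp},
\[
 (C\sigma)^{[n]}=\lambda\nu .
\]
So (b) holds if and only if $\lambda\ne0$, and this is equivalent to (a) by Lemma~\ref{lem:split}. Proposition~\ref{prop:rigid} gives (b)$\Rightarrow$(c). If (c) holds, then $H^0(X,B^{2n})=0$. By \eqref{eq:C}, $C$ is injective on $H^0(X,Z^{2n})=k\nu$, so $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
(1) The forms $\sigma$ and $C\sigma$ are nondegenerate by Theorem~\ref{thm:A}. So are their pullbacks to an \'etale cover, and Proposition~\ref{prop:rigid} applies.

(2) A birational map between smooth proper varieties identifies their spaces of top-degree forms, compatibly with $C$. The condition $C\nu\ne0$ is therefore preserved.

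(3) We may assume that $k$ is algebraically closed. At a zero-dimensional stratum, choose coordinates $x_1,\dots,x_{2n}$ cutting out the branches of $D$. In the completed local ring, write
\[
 \nu=\Bigl(\sum_mc_mx^m\Bigr)\dlog x_1\wedge\dots\wedge\dlog x_{2n},\qquad c_0\ne0 .
\]
The coefficient of $C\nu$ is $\sum_mc_{pm}^{1/p}x^m$, whose constant term is nonzero. Thus $C\nu\ne0$.
\end{proof}

\begin{remark}\label{rem:deg}
For an ordinary pair, \eqref{eq:iota} shows that each $H^j(Z^a)\to H^j(\Omega^a)$ is bijective. The inclusion of complexes $\bigoplus_aZ^a[-a]\to\Omega^\bullet$ then induces an isomorphism on $E_1$-terms. Hence the Hodge--de Rham spectral sequence degenerates. We use this standard consequence in Section~\ref{sec:app}.
\end{remark}

\section{Hasse invariants of symplectic families}\label{sec:fam}

Throughout this section, $f\colon\fX\to S$ satisfies (H1) and (H2).

\subsection{The two filtrations}

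Put
\[
 \cH=\bigoplus_mR^mf_*\Omega^\bullet_{\fX/S},\qquad \cH^a=\bigoplus_jR^jf_*\Omega^a_{\fX/S}.
\]
Thus $\cH^a$ has rank $h^a$, and $h^a=h^{2n-a}$ by Serre duality. The subcomplexes $\Omega^{\ge a}$ and $\tau_{\le a}\Omega^\bullet$ define the filtrations $\Fil^a$ and $U_a$ of $\cH$. Under (H1), the conjugate spectral sequence degenerates as well \cite[Proposition~2.3.2]{Kat72}, and
\[
 \gr_{\Fil}^a\cH=\cH^a,\qquad\gr^U_a\cH=F_S^*\cH^a .
\]

Both filtrations are multiplicative. In cohomological degree $4n$, both $\Fil^{2n+1}$ and $U_{2n-1}$ vanish. Comparing ranks, we find for the Poincar\'e pairing that
\[
 (\Fil^{i+1})^\perp=\Fil^{2n-i},\qquad U_i^\perp=U_{2n-i-1}.
\]
The transpose of $U_i\to\cH/\Fil^{i+1}$ is therefore the natural map $\Fil^{2n-i}\to\cH/U_{2n-i-1}$. Consequently,
\begin{equation}\label{eq:dual}
 \det\bigl(\Fil^{2n-i}\longrightarrow\cH/U_{2n-i-1}\bigr)=\text{unit}\cdot\Ha_i .
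\end{equation}

A local generator $\sigma$ of $f_*\Omega^2_{\fX/S}$ is closed by (H1). By Lemma~\ref{lem:dp}, each $\sigma^{[r]}$ acts on $\cH$, with
\begin{equation}\label{eq:shift}
 \sigma^{[r]}\Fil^a\subseteq\Fil^{a+2r},\qquad\sigma^{[r]}U_a\subseteq U_{a+2r}.
\end{equation}
On $\gr_{\Fil}\cH$ it acts by wedge product with $\sigma^{[r]}$. On $\gr^U\cH$ it acts by wedge product with $(C\sigma)^{[r]}=A^rF_S^*\sigma^{[r]}$.

\subsection{The determinant identity}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Shrink $S$ so that it is affine, $\sigma$ is defined, and all $\cH^a$ are free. Fix $i$, and put $N=N_i$ and $\rho=\sum_{a\le i}h^a$. By Lemma~\ref{lem:lef}, the map
\[
 \Phi_\sigma\colon\bigoplus_{a\le i}\cH^a\longrightarrow\bigoplus_{b\ge2n-i}\cH^b
\]
is an isomorphism of free modules of rank $\rho$. Let $\epsilon$ be its determinant, a unit. Note that
\begin{equation}\label{eq:N}
 \frac12\Bigl(\sum_{b\ge2n-i}b\,h^b-\sum_{a\le i}a\,h^a\Bigr)=N .
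\end{equation}
Let $t$ be an indeterminate, put $u_t=\sum_rt^r\sigma^{[r]}$, and define
\[
 \delta(t)=\det\Bigl(U_i[t]\hookrightarrow\cH[t]\xrightarrow{\ u_t\ }\cH[t]\twoheadrightarrow(\cH/U_{2n-i-1})[t]\Bigr).
\]
We compute the coefficient of $t^N$ in two ways.

First choose a basis of $\cH$ adapted to $U_\bullet$. By \eqref{eq:shift}, an entry of $u_t$ from level $a$ to level $b$ involves only powers $t^r$ with $r\ge(b-a)/2$. The term with $r=(b-a)/2$, when there is one, is given by the action on $\gr^U\cH$. By \eqref{eq:N}, only these terms contribute to the coefficient of $t^N$ in $\delta(t)$. Up to a unit, that coefficient is
\begin{equation}\label{eq:first}
 A^N\epsilon^p .
\end{equation}

Next choose a basis adapted to $\Fil^\bullet$. Now an entry of $u_t$ from level $a$ to level $b$ involves only powers $t^r$ with $r\le(b-a)/2$. Consider a $\rho\times\rho$ minor of $u_t$. Its degree in $t$ is at most half the sum of the levels of its rows minus half the sum of the levels of its columns. By \eqref{eq:N}, this bound is less than $N$, except when the columns are those of level $\le i$ and the rows are those of level $\ge2n-i$. The coefficient of $t^N$ in that one minor is $\epsilon$. By the Cauchy--Binet formula, the coefficient of $t^N$ in $\delta(t)$ is, up to a unit,
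\begin{equation}\label{eq:second}
 \det\bigl(\Fil^{2n-i}\to\cH/U_{2n-i-1}\bigr)\cdot\epsilon\cdot\det\bigl(U_i\to\cH/\Fil^{i+1}\bigr).
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second} and using \eqref{eq:dual} gives $(\Ha_i)^2=(A)^N$.
\end{proof}

\begin{example}
For K3 surfaces, $h^0=2$, and the formula reads $(\Ha_0)^2=(A)^2$. For fourfolds with the Hodge numbers of the Hilbert square of a K3 surface, $h^0=3$ and $h^1=42$. In that case $(\Ha_0)^2=(A)^6$ and $(\Ha_1)^2=(A)^{48}$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Lifting to characteristic zero}

We use the following two results.

\begin{theorem}[Brantner--Taelman \cite{BT24}]\label{thm:BT}
Let $Y/k$ be a smooth projective geometrically connected variety of dimension $d$ with trivial canonical bundle. Suppose that $B^1$ and $B^2$ are acyclic and that $H^d_{\et}(Y_{\bar k},\ZZ_p)$ is torsion-free. Then $Y$ has a canonical lift to a smooth projective scheme over $W$.
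\end{theorem}

\begin{theorem}[Schwald \cite{Sch22}]\label{thm:Sch}
Let $Y$ be a compact K\"ahler manifold such that $H^1(Y,\cO_Y)=0$ and $H^0(Y,\Omega_Y^2)$ is spanned by a symplectic form. Then $Y$ is simply connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $B^1$ is acyclic, Frobenius is bijective on each $H^j(X,\cO_X)$. The Artin--Schreier sequence therefore gives
\begin{equation}\label{eq:AS}
 H^j_{\et}(X_{\bar k},\ZZ/p)\otimes\bar k\xrightarrow{\ \sim\ }H^j(X_{\bar k},\cO).
\end{equation}
In particular, $H^1(X,\cO_X)=0$ if $X_{\bar k}$ is simply connected.

(1) The canonical bundle is trivial, so $H^{2n-1}(X,\cO_X)=0$ by Serre duality. By \eqref{eq:AS}, $H^{2n-1}_{\et}(X_{\bar k},\ZZ/p)=0$. Hence $H^{2n}_{\et}(X_{\bar k},\ZZ_p)$ has no torsion. The sheaf $B^2$ is acyclic by Theorem~\ref{thm:A}, and Theorem~\ref{thm:BT} provides $\fX$.

(2) We first show that
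\begin{equation}\label{eq:r}
 h^0(\fX_K,\Omega^2)=h^2(\fX_K,\cO)=r(X).
\end{equation}
The first equality is Hodge symmetry. For the second we may assume $k=\bar k$. The maps of \'etale sheaves $\ZZ/p^m\to\cO_\fX/p^m$ induce maps
\[
 H^j_{\et}(X,\ZZ/p^m)\otimes_{\ZZ_p}W\longrightarrow H^j(\fX,\cO_\fX/p^m).
\]
They are bijective for $m=1$ by \eqref{eq:AS}, and then for all $m$ by the five lemma. Passing to the limit proves \eqref{eq:r}.

The $W$-module $M=H^0(\fX,\Omega^2_{\fX/W})$ is thus free of rank $r(X)$, and $M/pM$ injects into $H^0(X,\Omega_X^2)$. This gives the inequality. In case of equality, $\sigma$ lifts to an element $\tilde\sigma\in M$. The degeneracy locus of $\tilde\sigma$ is closed and misses the special fiber, so it is empty by properness. Finally $d\tilde\sigma=0$, because this holds on the generic fiber.

(3) If the two crystalline groups are torsion-free, then $H^2_{\dR}(X/k)$ and $H^2_{\dR}(\fX_K/K)$ have the same dimension. By Remark~\ref{rem:deg}, the Hodge numbers of total degree two have the same sum on both fibers. By semicontinuity they agree one by one, and \eqref{eq:r} gives equality.

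Suppose instead that $H^3(X,\cO_X)=0$. Since also $H^1(X,\cO_X)=0$, the module $H^2(\fX,\cO_\fX)$ is free of rank $h^2(X,\cO_X)$. By \eqref{eq:r} this rank is $r(X)$. The assumed inequality is then the reverse of the one in (2).

(4) By (2) and \eqref{eq:r}, the $2$-forms on $\fX_K$ are spanned by a symplectic form. By semicontinuity, $H^1(\fX_K,\cO)=0$. Apply Theorem~\ref{thm:Sch} and the Lefschetz principle.
\end{proof}

\begin{remark}
Some hypothesis is needed in order to lift $\sigma$. Let $E$ be an ordinary elliptic curve over an algebraically closed field of characteristic $2$, and let $P$ be its point of order two. Igusa's surface is the quotient of $E\times E$ by $(x,y)\mapsto(-x,y+P)$. The invariant $2$-form descends and is not killed by $C$, so this surface is symplectic and Frobenius split. Its second Betti number is $2$. Hence no projective lift to characteristic zero carries a nonzero $2$-form.
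\end{remark}

\subsection{Semisimplicity of Frobenius}

Let $Y$ be a hyper-K\"ahler variety over a finitely generated subfield of $\mathbb C$. Write $\MT(Y)$ for the Mumford--Tate group of its total cohomology, and $\MT_2(Y)$ for that of $H^2$. We need three facts.
\begin{enumerate}[(i)]
\item The connected $\ell$-adic algebraic monodromy group of total cohomology equals $\MT(Y)_{\QQ_\ell}$. This is \cite[Theorem~A]{IZ26}, which completes the result of \cite{TZ26}.
\item The projection $\MT(Y)\to\MT_2(Y)$ has finite kernel. If $b_2(Y)=3$, then $\MT_2(Y)$ is a torus. See \cite[\S3.2 and \S2.4]{TZ26}.
\item Suppose $b_2(Y)\ge4$, and let $P_\ell\subseteq H^2_{\et}(\overline Y,\QQ_\ell(1))$ be the primitive part for a polarization. Over a finite extension, there is an abelian variety $J$ and a Galois-equivariant embedding of the even Clifford algebra of $P_\ell$ into $\End H^1_{\et}(\overline J,\QQ_\ell)$. This is Andr\'e's form of the Kuga--Satake construction \cite{And96}.
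\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\fX$ be the lift of Theorem~\ref{thm:C}. Choose a model $Y$ of $\fX_K$ over a finitely generated subfield of $K$, and embed that subfield in $\mathbb C$. By smooth proper base change, it suffices to show that a Frobenius lift $\phi\in\operatorname{Gal}(\overline K/K)$ acts semisimply on the total cohomology of $Y$. We may replace $\phi$ by a positive power. By (i), we may thus assume that it acts through an element $g\in\MT(Y)(\QQ_\ell)$.

We claim that $g$ is semisimple in degree two. If $b_2=3$, this follows from (ii). Otherwise take $J$ as in (iii), and pass to a finite extension of $K$ over which it has semistable reduction. The graded pieces of the weight filtration on $H^1_{\et}(\overline J,\QQ_\ell)$ come from a lattice, an abelian variety over a finite field, and a torus. Frobenius is semisimple on each piece, and the three weights are distinct. So a power of $\phi$ is semisimple on $H^1_{\et}(\overline J,\QQ_\ell)$, and hence on the even Clifford algebra of $P_\ell$. Since $\dim P_\ell\ge3$, the group $\mathrm O(P_\ell)$ acts on that algebra with finite kernel. This proves the claim.

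The unipotent part of $g$ therefore lies in the kernel of $\MT(Y)\to\MT_2(Y)$. This kernel is finite by (ii), so $g$ is semisimple.
\end{proof}

\end{document}
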